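# Chaos in the Bird's-Eye View of an Arbitrary Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogasawara observed that the bird's-eye view (the hyperspace of compact subsets) of a nondegenerate Peano continuum or a Cantor set carries a primitive chaos, which becomes a conventional chaos under further conditions. We show that local connectedness and the further conditions are both unnecessary. The bird's-eye view of every nondegenerate continuum carries a single continuous map that is a primitive chaos, is mixing, and has dense periodic points. We also determine all compact metric spaces whose iterated bird's-eye views admit a transitive, a mixing, or an exact map.

> A space can be so rigid that its only continuous self-maps are the identity and the constants. We show that even such a continuum supports chaos once its compact subsets are regarded as points. We then determine precisely which spaces support chaos when viewed in this way. The answer is the same at every level of the resulting hierarchy.

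## I. INTRODUCTION

Primitive chaos [1] isolates one feature of the tent map: every conceivable sequence of events is realized by an orbit.

**Definition 1.** *Let $\{X_\lambda\}$ be nonempty subsets of a set $X$, with maps $f_{X_\lambda}:X_\lambda\to X$. They form a primitive chaos if, for every sequence $\omega_0,\omega_1,\dots$ of members of $\{X_\lambda\}$, there are points $x_n\in\omega_n$ with $x_{n+1}=f_{\omega_n}(x_n)$.*

The sets represent events and the maps represent laws. Nondegenerate Peano continua and Cantor sets carry many primitive chaoses [1,2], and under extra hypotheses a primitive chaos is chaotic in Devaney's sense [3]. Ogasawara [4] noted that both classes of spaces are preserved by passing to the hyperspace, which he called the bird's-eye view. This gives a hierarchy of primitive chaoses. It leaves open whether the extra hypotheses can be met, and what happens for other spaces.

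For Peano continua, the existence of conventional chaos is now settled. Extending work of Agronsky and Ceder [5], Karasová and Vejnar [6] constructed an exact map with dense periodic points on every Peano continuum. Karasová, Kowalewski and Oprocha [7] constructed mixing maps that are not exact. These results apply to the hyperspace of $X$ only when $X$ is locally connected, and the case of arcwise connected spaces that are not locally connected is singled out in [6] as more difficult. There, chaotic maps are known on particular spaces, such as certain fans [8]. Maps induced from $X$ cannot give a general answer: an induced map is transitive only if the original map is weakly mixing [9], while Cook's continuum has no self-maps except the identity and the constants [10].

In this study we solve the problem for all bird's-eye views (Theorem 1). The main new ingredients are two existence theorems for continua that are not locally connected (Theorems 2 and 3).

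Several ideas come from earlier work. Building a chaotic map by factoring through an interval appears in [7,11]. Modifying a map where it is constant, while preserving the orbits already built, is the method of [6]. Maps of continua and hyperspaces onto the Cantor fan go back to Bellamy [12] and Nadler [13].

## II. BIRD'S-EYE VIEW OF A COMPACT METRIC SPACE

From now on all maps are continuous. As in [4], $C(X)$ denotes the space of nonempty compact subsets of $X$ with the Hausdorff metric (often written $2^X$). We put $C^1(X)=C(X)$ and $C^{n+1}(X)=C(C^n(X))$.

Let $Y$ be a compact metric space. A map $f:Y\to Y$ is *transitive* if, for all nonempty open $U,V$, we have $f^n(U)\cap V\neq\emptyset$ for some $n\ge1$. It is *mixing* if this holds for all large $n$, and *exact* if every such $U$ has $f^n(U)=Y$ for some $n$. On an infinite space, transitivity and density of periodic points imply sensitivity [14], and hence chaos in Devaney's sense.

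**Definition 2.** *A map $f:Y\to Y$ is a full chaos if it is transitive, its periodic points are dense, and there is a map $o:Y\to[0,1]$ such that $(o,f):Y\to[0,1]\times Y$ is onto.*

The events $Y_\lambda=o^{-1}(\lambda)$ then partition $Y$ into compact sets with $f(Y_\lambda)=Y$. For any sequence of events, the compact sets $\bigcap_{j\le n}f^{-j}(\omega_j)$ are nonempty and decreasing. Hence $(Y,\{Y_\lambda\},\{f|Y_\lambda\})$ is a primitive chaos. It has continuum many mutually exclusive events, all governed by one law.

**Theorem 1.** *Let $X$ be an infinite compact metric space and let $n\ge1$. Consider the conditions:*

- *(A) Every component of $X$ is nowhere dense.*
- *(B) $X$ has finitely many components, all nondegenerate, and either all or none of them are locally connected.*

*Then the following hold.*

1. *$C^n(X)$ admits a transitive map if and only if (A) or (B) holds.*
2. *$C^n(X)$ admits a mixing map if and only if (A) holds or $X$ is connected.*
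3. *$C^n(X)$ admits an exact map if and only if (A) holds, or $X$ is a Peano continuum, or $X$ is a continuum with no nonempty locally connected open subset.*

*In each case the map can be chosen to be a full chaos.*

For example, Cook's continuum contains no arc, so it has no nonempty locally connected open subset. All its bird's-eye views therefore carry an exact full chaos. Those of the $\sin(1/x)$-curve carry a mixing full chaos but no exact map. Those of the disjoint union of an arc and a Cantor set carry no transitive map.

Let us recall the tools needed for the proof. We write $\Sigma=\{0,1\}^{\mathbb N}$, and $|I|$ for the length of an interval. Paths are defined on $[0,1]$, and families of paths carry the uniform metric. We use the same letter for a path and its image.

**(T1)** [15] The space $S(H)$ of components of a compact metric space $H$ is compact, metrizable and zero-dimensional, so its nonempty closed subsets are retracts. We write $Q:H\to S(H)$ for the quotient map. A map from a Polish space to a metric space with uncountable image is injective on some Cantor set. Every nonempty compact metric space is an image of $\Sigma$, and the value at one point may be prescribed.

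**(T2)** (Krasinkiewicz, Levin [16]) Every real-valued map on a compact metric space is a uniform limit of *Bing maps*, whose fibers contain only indecomposable continua. These fibers contain no arcs, so a Bing map is nonconstant on every nonconstant path.

**(T3)** (Kelley [17]) For a continuum $X$ there is a compact family $\mathcal K$ of paths in $C(X)$, increasing under inclusion, with the following property. If $A\subset B$ and every component of $B$ meets $A$, then some member of $\mathcal K$ runs from $A$ to $B$.

**(T4)** (Michael [18]) The nonempty compact subsets of a locally connected metric space form a locally connected space.

A continuum is *uniformly pathwise connected* if it is the set of terminal points of a compact family of paths with a common initial point. These are the images of the Cantor fan [19]. The class is closed under finite products and, by (T3), contains $C(X)$ for every continuum $X$.

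**Lemma 1.** *Let $\Gamma$ be a compact family of paths whose terminal points lie in a compact set $H$ and meet uncountably many components of $H$. Then there are a continuous family $(\gamma_c)_{c\in\Sigma}$ in $\Gamma$ and a map $q:H\to\Sigma$ with $q(\gamma_c(1))=c$.*

**Proof.** By (T1), $\gamma\mapsto Q(\gamma(1))$ is injective on a Cantor set in $\Gamma$, which we index by $\Sigma$. Compose $Q$ with a retraction of $S(H)$ onto the image of this set, and then with the inverse map. $\square$

## III. MIXING PRIMITIVE CHAOS

**Theorem 2.** *Let a compact metric space $Y$ have finitely many components, each nondegenerate and uniformly pathwise connected. Suppose that either every component is locally connected, or every component contains an open set with uncountably many components. Then $Y$ admits a full chaos. It can be chosen mixing if $Y$ is connected, and exact if $Y$ is a Peano continuum.*

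We prepare two lemmas. The first is a form of Morse's parametrization [20].

**Lemma 2.** *A continuous family $(\beta_c)_{c\in D}$ of nonconstant paths, with $D$ compact, can be replaced by a continuous family with the same images and endpoints in which no path is constant on a nondegenerate interval.*

**Proof.** Enumerate the rationals of $[0,1]$ as $r_k$ and put
$$\ell_c(s)=\sum_k2^{-k}\operatorname{diam}\beta_c\big([r_k,\max(r_k,s)]\big).$$
This is continuous in $(c,s)$, nondecreasing in $s$, and zero at $s=0$. It is constant on an interval exactly when $\beta_c$ is. Thus $(c,s)\mapsto\beta_c(s)$ factors through the quotient map $(c,s)\mapsto(c,\ell_c(s)/\ell_c(1))$ of $D\times[0,1]$ onto itself. The factor is the required family. $\square$

**Lemma 3.** *Given $\delta_0,\delta_1,\ldots>0$, there is a map $\rho:\mathbb R\to[0,1]$ with $\rho(0)=0$ such that $|\rho(I)|\ge4^{-k}$ whenever $|I|\ge\delta_k$.*

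**Proof.** Let $w(s)=\operatorname{dist}(s,2\mathbb Z)$. Choose $N_k\ge2/\delta_k$ with $\sum_{j<k}4^{-j}N_j\le4^{-k}N_k/6$, and put $\rho_0(s)=\sum_{k\ge0}4^{1-k}w(N_ks)$.

If $|I|\ge\delta_k$, then $I$ contains an interval of length $1/N_k$ on which the $k$th term changes by $4^{1-k}$. There the earlier terms change by at most one sixth of this amount, and the later terms by at most one third. Hence $|\rho_0(I)|\ge2\cdot4^{-k}$. Since $|w(I')|\ge|I'|/2$ for $|I'|\le2$, we may take $\rho=w\circ\rho_0$. $\square$

**Proof of Theorem 2.** Index the components as $Y_i$, $i\in\mathbb Z/m$. Let $D$ be a point in the locally connected case and $D=\Sigma$ otherwise. Let $\sigma:D\to D$ be the shift (the identity if $D$ is a point), and choose $c_0$ with $\{\sigma^kc_0:k\ge1\}$ dense.

*Step 1: heights, labels and loops.* On each $Y_i$ we construct a Bing map $t:Y_i\to[-3,3]$, a function $q:Y_i\to D$, and a continuous family $(\beta_c)_{c\in D}$ of loops with a common base point. We omit the index $i$ from these objects. They will satisfy:

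- (a) $q$ is continuous on $\{t\ge0\}$ and equals $c_0$ on $\{t<0\}$.
- (b) $\beta_c$ contains a point with $t\le-1$, and a point with $t\ge1$ and $q=\sigma c$.
- (c) The loops cover $Y_i$.

In the locally connected case, take a Bing map close to a map onto $[-2,2]$, and one loop filling $Y_i$.

Otherwise, let $W\subset Y_i$ be open with uncountably many components. For some $\delta>0$, uncountably many of them contain a point at distance at least $\delta$ from $Y_i\setminus W$. Choose a Bing map $t$ at distance less than $1$ from
$$y\mapsto4\min\{1,d(y,Y_i\setminus W)/\delta\}-2 .$$
Then $H=\{t\ge0\}$ lies in $W$, and $\{t\ge1\}$ meets uncountably many components of $H$.

Let $\Gamma$ be a compact family of paths from one point whose terminal points fill $Y_i$. Apply Lemma 1 to the members ending in $\{t\ge1\}$. This gives paths $\gamma_c$ and a map $q$ on $H$, which we extend by $c_0$. Take a surjection $\pi:\Sigma\to\Gamma$. Let $\beta_c$ run out and back along three paths: a fixed path ending outside $W$, then $\gamma_{\sigma c}$, then $\pi(c)$. Conditions (a)–(c) hold.

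By Lemma 2, we may assume in both cases that no $\beta_c$ is constant on a nondegenerate interval.

*Step 2: the map.* Let $(\xi,\zeta):[0,1]\to[0,1]^2$ be Hilbert's square-filling curve, starting at $(0,0)$. The function $\xi$ is not constant on any nondegenerate interval. By (T2), neither is $t\beta_c\xi$. By compactness, for $0<r\le1$,
$$\kappa(r)=\inf\{|t\beta_c\xi(I)|:\ i\in\mathbb Z/m,\ c\in D,\ I\subset[0,1],\ |I|\ge r\}>0 .$$
Choose $1\ge\delta_0>\delta_1>\cdots\to0$ with $4\delta_k\le\kappa(4^{-k-1})$, and take $\rho$ from Lemma 3.

Let $Z$ be $(D\times[0,3])\cup(\{c_0\}\times[-3,0])$ with $D\times\{0\}$ collapsed to a point. We call the two coordinates *label* and *height*. Define
$$h_i:Y_i\to Z,\quad h_i(y)=(q(y),t(y)),\qquad g_i:Z\to Y_i,\quad g_i(c,s)=\beta_c\xi\rho(s).$$
These are well defined and continuous, by (a) and because $\xi\rho(0)=0$. Put $f=g_{i+1}h_i$ on $Y_i$, and $G_i=h_ig_i$. Then on $Y_i$
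$$f^{n+1}=g_{i+n+1}G_{i+n}\cdots G_{i+1}h_i. \tag{1}$$

*Step 3: expansion.* A *segment* of $Z$ is a set $\{c\}\times I$, where $I$ is a nondegenerate compact interval in $[0,3]$ or, for $c=c_0$, in $[-3,0]$. Put $J=\{c_0\}\times[-1,0]$ and $L_c=\{c\}\times[0,1]$.

Along a path in $Z$, the label cannot change while the height is positive. So a path whose heights fill an interval of length $\ell>0$ contains a segment of length at least $\ell/2$. For the same reason, (b) gives $h_i(\beta_c)\supset J\cup L_{\sigma c}$.

Let $A=\{c\}\times I$ be a segment. If $\delta_{k+1}\le|I|<\delta_k$, the heights of $G_i(A)$ fill an interval of length at least $\kappa(4^{-k-1})>4|I|$. Thus $G_i(A)$ contains a segment of length at least $2|I|$. If $|I|\ge\delta_0$, then $\rho(I)=[0,1]$, so
$$g_i(A)=\beta_c,\qquad G_i(A)\supset J\cup L_{\sigma c}. \tag{2}$$
The successive images of any segment therefore contain $J$ from some time on. Applying (2) $k$ more times gives:

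($*$) For every segment $A$ and every $k\ge1$, each sufficiently long composition of the maps $G_i$ sends $A$ onto a set containing $L_{\sigma^kc_0}$.

*Step 4: transitivity.* Let $U\subset Y_i$ and $V\subset Y_j$ be nonempty and open. The set $U$ contains a nonconstant path, so $h_i(U)$ contains a segment. By (c) and continuity, $g_j(L_c)=\beta_c$ meets $V$ for some $c=\sigma^kc_0$ with $k\ge1$. By (1) and ($*$), $f^n(U)$ contains this loop for all large $n\equiv j-i\pmod m$. Hence $f$ is transitive. It is mixing if $m=1$, and exact if in addition $D$ is a point.

*Step 5: periodic points.* With the same $c$, choose $B=\{c\}\times[a,b]\subset L_c$ with $0<a<b$ and $g_j(B)\subset V$. By ($*$), some power $G$ of $G_{j+m-1}\cdots G_j$ satisfies $G(B)\supset B$.

Start at $v\in[a,b]$ with $G(c,v)=(c,b)$, and move toward a parameter whose image is $(c,a)$. Stop at the first $u$ at which the image has height $a$. Between $u$ and $v$ the image has positive height, so $G(c,s)=(c,\phi(s))$ with $\phi$ continuous. Since $\phi(u)=a\le u$ and $\phi(v)=b\ge v$, the map $G$ has a fixed point $z\in B$. As $fg_i=g_{i+1}G_i$ for every $i$, the point $g_j(z)\in V$ is periodic for $f$.

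*Step 6: the events.* Put $o=\zeta\rho t$ on each component. Let $\lambda\in[0,1]$ and $y=\beta_c(v)\in Y_{i+1}$. Choose $s\in[0,1]$ with $(\xi,\zeta)(\rho(s))=(v,\lambda)$. Since $\sigma$ is onto, $h_i(Y_i)\supset L_c$, so some $x\in Y_i$ has $h_i(x)=(c,s)$. Then $o(x)=\lambda$ and $f(x)=y$. $\square$

Theorem 2 is not confined to bird's-eye views. For instance, it applies to every contractible continuum that contains an open set with uncountably many components.

## IV. EXACT PRIMITIVE CHAOS

Without local connectedness, exactness needs another construction, because a small set that is sent into a single path can never cover the space afterwards.

**Theorem 3.** *Let $Y$ be a nondegenerate continuum, and let $p\in R\subset Y$. Assume:*

- *(R1) There is a countable, relatively compact family $\mathcal P_0$ of paths in $R$, starting at $p$, whose terminal points are dense in $Y$.*
- *(R2) For each $z\in R$ and each neighborhood $N$ of $z$, there is a compact family of paths in $N\cap R$, starting at $z$, whose terminal points meet uncountably many components of some open subset of $Y$.*

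*Then $Y$ admits an exact full chaos.*

We obtain the map as a limit. A *scaffold* $(f,\Omega,\mathcal P)$ consists of a map $f:Y\to Y$, an open set $\Omega$, and a countable family $\mathcal P\supset\mathcal P_0$ of paths in $\Omega\cap R$, such that:

- (S1) Near each point of $\Omega$, $f=\alpha\circ\tau$ for some $\alpha\in\mathcal P$ and some map $\tau$ into $[0,1]$.
- (S2) $f\equiv p$ near $p$, and every point of $\Omega$ is sent to $p$ by an iterate of $f$.

Then $\Omega\cap R$ is dense and contains $f(\Omega)$. Each point of $\Omega$ has a neighborhood that some iterate sends to $p$, and $p$ is the only periodic point in $\Omega$.

An *extension* is a scaffold $(f',\Omega',\mathcal P')$ with $\Omega'\subset\Omega$, $\mathcal P'\supset\mathcal P$, and $f'=f$ outside $\Omega$. An *$\varepsilon$-fan at $w$* is a compact family $\mathcal A$ of paths starting at $w$, each of diameter at most $\varepsilon$, such that $\mathcal A\cap\mathcal P$ is dense in $\mathcal A$. It *reaches* a set $T$ if its terminal points include $T$. A fan remains a fan in every extension.

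**Lemma 4.** *Let $N$ be a neighborhood of $y\in\Omega$, and let $\varepsilon>0$. There is an extension $(f',\Omega,\mathcal P)$ such that $f'\equiv f(y)$ near $y$, $f'=f$ outside $N$, and $d(f,f')\le\varepsilon$.*

**Proof.** We may assume $y\ne p$. The orbit of $f(y)$ avoids $y$, and an iterate sends a neighborhood of $f(y)$ to $p$. Hence there are open sets $N_1\ni y$ and $N_2\ni f(y)$, with $N_1\subset N\cap\Omega$ and $\operatorname{diam}N_2\le\varepsilon$, such that no orbit starting in $N_2$ meets $N_1$. In particular $p\notin N_1$.

Shrink $N_1$ so that $f=\alpha\tau$ there and $\tau(N_1)$ lies in an interval that $\alpha$ maps into $N_2$. Take $\chi:Y\to[0,1]$ with compact support in $N_1$ and equal to $1$ near $y$. On $N_1$, replace $\tau$ by $(1-\chi)\tau+\chi\,\tau(y)$.

This preserves (S1). An orbit of the new map that enters $N_1$ passes to $N_2\cap\Omega$ and is an $f$-orbit from then on. So (S2) is preserved as well. $\square$

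**Lemma 5.** *Let $z\in\Omega\cap R$, and suppose $f\equiv w$ near $z$. Let $\mathcal A$ be an $\varepsilon$-fan at $w$, let $N$ be a neighborhood of $z$, and let $\varepsilon'>0$. There are a compact set $H\subset N\setminus\{z\}$ and a Cantor set $K\subset H$ with the following property. For every map $a:K\to\mathcal A$ there is an extension such that:*

1. *$f'=f$ outside $H$, and $d(f,f')\le\varepsilon$;*
2. *$K\subset\Omega\setminus\Omega'\subset H$, and $f'(x)=a(x)(1)$ for $x\in K$;*
3. *some $\varepsilon'$-fan at $z$ reaches $K$.*

**Proof.** Shrink $N$ to an open subset of $\Omega$ of diameter at most $\varepsilon'$, on which $f\equiv w$, and with $p\notin N\setminus\{z\}$. Add the constant path at $w$ to $\mathcal A$ and to $\mathcal P$.

*Choice of $H$ and $K$.* Take a family of paths and an open set $O$ from (R2). The set $(O\cap N)\setminus\{z\}$ is $\sigma$-compact. So it has a compact subset in which the terminal points still meet uncountably many components of $O$. Choose $b:Y\to[0,1]$ equal to $1$ on this subset, with compact support $H\subset(O\cap N)\setminus\{z\}$.

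Lemma 1 gives a map $q:H\to\Sigma$ and a continuous family $(\eta_c)_{c\in\Sigma}$ of paths in $N\cap R$, starting at $z$, with
$$b(\eta_c(1))=1,\qquad q(\eta_c(1))=c .$$
Let $\mathcal P'$ consist of $\mathcal P$ and the paths $\eta_c$ for $c$ in a countable dense set $\Delta\subset\Sigma$.

For $\alpha\in\mathcal P'$, the function $q\alpha$ is locally constant on $\{b\alpha>0\}$, so it takes countably many values there. Choose a Cantor set $D\subset\Sigma$ avoiding all these values, for all $\alpha\in\mathcal P'$. Then $D\cap\Delta=\emptyset$. Put
$$E=\{y:\ b(y)\ge\tfrac12,\ q(y)\in D\},\qquad\Omega'=\Omega\setminus E,\qquad K=\{\eta_c(1):c\in D\}\subset E .$$
The set $E$ is compact, and no path of $\mathcal P'$ meets it. The family $(\eta_c)_{c\in\Sigma}$ gives assertion 3. We identify $K$ with $D$ through $q$.

*Choice of paths.* Let $\Sigma_1,\Sigma_2,\dots$ be the maximal cylinders in $\Sigma\setminus D$. Their diameters and their distances from $D$ tend to zero. Choose $d_i\in D$ nearest to $\Sigma_i$.

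For $\alpha\in\mathcal P$, let $F(\alpha)=\bigcup_{j\ge0}f^j(\alpha)$. By (S2) and compactness this is a finite union, so it is compact. By (S1) it lies in the union of the paths of $\mathcal P$, so it misses $E$. Call $\alpha$ *admissible for $i$* if
$$q\big(F(\alpha)\cap\{b\ge\tfrac12\}\big)\subset\Sigma_1\cup\dots\cup\Sigma_{i-1}.$$
The left side is a compact subset of $\Sigma\setminus D$. Thus every $\alpha\in\mathcal P$ is admissible for all large $i$.

The constant path at $w$ is admissible for every $i$. Indeed, if the orbit of $w$ met $H$, then $w$ would be periodic and hence equal to $p$, whereas $p\notin H$.

For each $\delta>0$, finitely many members of $\mathcal A\cap\mathcal P$ are $\delta$-dense in $\mathcal A$. We can therefore choose $\alpha_i\in\mathcal A\cap\mathcal P$, admissible for $i$, with $d(\alpha_i,a(d_i))\to0$. Define $\Lambda:\Sigma\to\mathcal A$ by $\Lambda=a$ on $D$ and $\Lambda=\alpha_i$ on $\Sigma_i$. Then $\Lambda$ is continuous.

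*The extension.* Put
$$f'(y)=\begin{cases}\Lambda(q(y))\,\big(2b(y)-1\big),&b(y)\ge\frac12,\\ f(y),&b(y)\le\frac12.\end{cases}$$
Both formulas give $w$ when $b=\frac12$. So $f'$ is continuous, and assertions 1 and 2 hold.

Near a point with $b<\frac12$ we have $f'=f$. Near a point of $\Omega'$ with $b\ge\frac12$ we have $f'=\alpha_i\circ\max(2b-1,0)$ for some $i$. This proves (S1), and so $f'(\Omega')\subset\Omega'$.

For (S2), note first that $f'=f$ near $p$. Suppose that an $f'$-orbit in $\Omega'$ visits $\{b\ge\frac12\}$ with $q\in\Sigma_i$. Its next point lies on $\alpha_i$, so its next visit, if there is one, lies in $F(\alpha_i)$. By admissibility, that visit has a smaller index. There are thus only finitely many visits. After the last one the orbit is an $f$-orbit in $\Omega$, and it reaches $p$. $\square$

**Proof of Theorem 3.** Call a compact set $K$ a *core* of a scaffold if, for some $m\ge1$, the sets $K,\dots,f^{m-1}(K)$ miss $\Omega$ and $f^m(K)=Y$. A core remains a core in every extension.

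Suppose that the fan $\mathcal A$ in Lemma 5 reaches a core $T$. Choosing $a$ to map onto $\{\alpha\in\mathcal A:\alpha(1)\in T\}$ gives $f'(K)=T$, so $K$ becomes a core.

Start with $f\equiv p$ and $\Omega=Y$, and let $\mathcal P$ consist of $\mathcal P_0$ and the constant path at $p$. The closure $\mathcal A$ of $\mathcal P_0$ is a fan at $p$ reaching $Y$. Apply Lemma 5 at $z=p$ with $\varepsilon'=1$, taking $a$ to be the second coordinate of a surjection $(o,a):K\to[0,1]\times\mathcal A$. Extend $o$ to a map $Y\to[0,1]$. Now $K$ is a core reached by a $1$-fan at $p$, and $(o,f)(K)=[0,1]\times Y$.

Let $U_0,U_1,\dots$ be a base of nonempty open sets. At stage $k$, assume that some core $T$ is reached by a $2^{-k}$-fan at $p$. Choose $y_0\in U_k\cap\Omega\cap R$ with $y_0\neq p$. Let $y_0,y_1,\dots,y_n=p$ be its orbit up to the first arrival at $p$. These are distinct points of $\Omega\cap R$. Give them pairwise disjoint closed neighborhoods $N_j$, with $N_0\subset U_k$.

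First use Lemma 4 inside each $N_j$ to make $f$ constant near $y_j$. This changes $f$ by at most $2^{-k}$ and preserves the orbit.

Next apply Lemma 5, with $\varepsilon'=2^{-k-1}$, at $y_n,y_{n-1},\dots,y_0$ in this order. At $y_n$, use the given fan reaching $T$. At $y_j$ with $j<n$, use the fan at $y_{j+1}$ that the previous application supplied. We obtain cores $K_j\subset N_j$ with
$$f(K_n)=T,\qquad f(K_j)=K_{j+1}\quad(j<n).$$
The $N_j$ are disjoint, so these applications do not disturb one another's hypotheses, and together they change $f$ by at most $2^{-k}$.

In the last application we also create a periodic point. The set $K_0$ is determined before $a$ is chosen. Pick $x\in K_0$. Since $K_1$ is a core, some $v\in K_1$ has $f^m(v)=x$, with $v,\dots,f^{m-1}(v)\notin\Omega$. By (T1) we may require $a(x)(1)=v$. Then $x\in U_k$ is periodic, and its orbit misses the new $\Omega$.

The core $K_n$ is reached by a $2^{-k-1}$-fan at $p$, so the induction continues.

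Stage $k$ changes $f$ by at most $2^{1-k}$, so the maps converge uniformly. The limit agrees with each scaffold map outside the corresponding $\Omega$. Hence it retains all the cores, all the periodic orbits, and the surjectivity of $(o,f)$. Every $U_k$ contains a core and a periodic point, so the limit is an exact full chaos. $\square$

## V. THE HIERARCHY OF BIRD'S-EYE VIEWS

Let us verify the hypotheses of these theorems for $C(X)$. A *split set* in $X$ is a set $\{x,x_1,x_2,\dots\}$ with $x_n\to x$, whose points lie in pairwise different components of some closed neighborhood $V$ of $x$.

An open set $U$ that is not locally connected contains a split set. Indeed, there are $x\in U$ and a closed neighborhood $V\subset U$ of $x$ such that the component of $x$ in $V$ is not a neighborhood of $x$. Take $x_n\to x$ in $V$ outside that component. Every other component is closed, so it contains only finitely many $x_n$, and a subsequence works.

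**Lemma 6.** *Let $X$ be a continuum, and let $R$ be the set of members of $C(X)$ that contain a split set. Then $R$ satisfies (R2) in $C(X)$.*

**Proof.** Let $B\in R$ contain the split set $\{x,x_1,\dots\}$, with neighborhood $V$, and let $0<2\varepsilon<\operatorname{diam}X$. Choose $0<r<\varepsilon/4$ so that the closed $r$-ball $M$ about $x$ lies in the interior of $V$. Discarding finitely many points, assume $d(x_n,x)<r$ for all $n$.

Let $B^+$ be the union of those components of $\{y:d(y,B)\le\varepsilon\}$ that meet $B$. This set is compact. By the boundary bumping theorem [15], each of its components has diameter at least $\varepsilon$. For every $I\subset\mathbb N$ containing the even numbers, put
$$B_I=\{y\in B^+:d(y,x)\ge2r\}\cup\{x\}\cup\{x_n:n\in I\}.$$
Every component of $B^+$ meets both $B$ and $B_I$. By (T3), we can go up from $B$ to $B^+$ along a member of $\mathcal K$, and then down to $B_I$ along a reversed member.

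Each set on such a path is within $\varepsilon$ of $B$ and contains the split set $\{x,x_2,x_4,\dots\}$. The closure of this family of paths is compact and has the same two properties.

All the sets $B_I$ belong to the open set
$$O=\{A\in C(X):\ d(y,x)\ne r\text{ for all }y\in A\}.$$
Suppose $n\in I\setminus I'$. Choose a relatively clopen set $P\subset V$ containing $x_n$ and missing the compact set $B_{I'}\cap M$. Then $\{A\in O:A\cap P\cap M\ne\emptyset\}$ is clopen in $O$. It contains $B_I$ but not $B_{I'}$. So the uncountably many sets $B_I$ lie in different components of $O$. $\square$

Condition (A) needs only a zero-dimensional argument, which we include to complete the classification.

**Lemma 7.** *A nonempty compact metric space $Y$ whose components are all nowhere dense admits an exact full chaos.*

**Proof.** Take a surjection from $\Sigma$ onto $Y$, and restrict it to a minimal closed set that still maps onto $Y$. By minimality, the image of each nonempty open set has nonempty interior. By Baire's theorem, that image meets uncountably many components. In particular the domain has no isolated points. We thus have a surjection $e:\Sigma\to Y$ such that $\psi=Qe$ has uncountable image on each cylinder $[v]$.

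Fix a countable dense set $\Delta\subset\Sigma$. Call a Cantor set $L\subset\Sigma$ *thin* if $\psi$ is injective on $L$ and $\psi(L)\cap\psi(\Delta)=\emptyset$. By (T1), every cylinder contains a thin set. For thin $L$, the closed set $\psi^{-1}\psi(L)$ misses $\Delta$ and is therefore nowhere dense.

Choose a thin set $L_*$ and a surjection $(o_*,\varphi_*):\psi(L_*)\to[0,1]\times\Sigma$. We construct a map $\varphi=(\varphi_1,\varphi_2,\dots):S(Y)\to\Sigma$ extending $\varphi_*$, one coordinate at a time.

Suppose $\varphi_1,\dots,\varphi_{k-1}$ are defined. For each word $v$ of length $k$, choose a thin set $L_v\subset[v]$ whose $\psi$-image misses all those chosen before. We choose it inside a cylinder on which $(\varphi_1,\dots,\varphi_{k-1})\psi$ is a constant word $v'$ of length $k-1$.

Give $\Sigma$ the metric $2^{-j}$, where $j$ is the length of the common prefix. Read the symbols following $v'$ as choices at the successive branchings of $L_v$. This gives a homeomorphism $\theta_v:[v']\to L_v$ with Lipschitz constant at most $1/2$.

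On $\psi(L_*)$, let $\varphi_k$ be the $k$th coordinate of $\varphi_*$. For words $u$ of length $1,\dots,k$ and $x\in[u']$, set $\varphi_k(\psi\theta_u(x))=x_k$. These prescriptions concern finitely many disjoint closed sets, so by (T1) they extend continuously to $S(Y)$.

Put $\Phi=\varphi\psi$. Then $\Phi\theta_v$ is the identity on $[v']$. For $v$ of length $k$, the composition $\theta=\theta_v\theta_{v'}\theta_{v''}\cdots$ of $k$ factors is a contraction of $\Sigma$ into $[v]$, and $\Phi^k\theta$ is the identity. Hence $\Phi^k([v])=\Sigma$, and the fixed point of $\theta$ is a periodic point of $\Phi$ in $[v]$.

The map $f=e\varphi Q$ satisfies $fe=e\Phi$, so it is exact with dense periodic points. Extend $o_*$ to a map $S(Y)\to[0,1]$ and put $o=o_*Q$. Then $(o,f)$ maps $e(L_*)$ onto $[0,1]\times Y$. $\square$

**Proof of Theorem 1.** *Passage from $X$ to $C(X)$.* We first show that each condition in the theorem holds for $X$ if and only if it holds for $C(X)$.

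The map $A\mapsto Q(A)$ takes values in the zero-dimensional space $C(S(X))$, so it is constant on components of $C(X)$. Suppose (A) holds. Any nonempty open subset of $C(X)$ contains a finite set $A$, and also a set $A\cup\{y\}$ with $Q(y)\notin Q(A)$. Thus $C(X)$ satisfies (A). Conversely, if a component $L$ of $X$ has interior points, then so does the connected set $C(L)$ in $C(X)$.

If $X$ has infinitely many components, so has $C(X)$. If $X$ has components $X_1,\dots,X_m$, then the components of $C(X)$ are homeomorphic to the products
$$\prod_{i\in I}C(X_i),\qquad\emptyset\ne I\subset\{1,\dots,m\}. \tag{3}$$
These are uniformly pathwise connected. By (T4), such a product is locally connected if all its $X_i$ are. Otherwise, by Lemma 6, it contains an open set with uncountably many components, and so is not locally connected. This settles (B), connectedness, and being a Peano continuum.

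Finally, let $X$ be a continuum. If $U\subset X$ is nonempty, open and locally connected, then so is $\{A:A\subset U\}$, by (T4). If $X$ has no such subset, split sets occur in every nonempty open set, so $R$ is dense in $C(X)$. By Lemma 6, every nonempty open subset of $C(X)$ then contains an open set with uncountably many components, and so is not locally connected.

It therefore suffices to treat $n=1$.

*Sufficiency.* Under (A), Lemma 7 applies to $C(X)$. Under (B), Theorem 2 applies by (3). It gives a mixing full chaos if $X$ is connected, and an exact one if $X$ is a Peano continuum.

If $X$ is a continuum with no nonempty locally connected open subset, take $p=X$. Join $p$ to the members of a countable dense subset of $R$ by reversed members of $\mathcal K$. These paths lie in $R$, because $R$ is closed under taking compact supersets. So (R1) holds, (R2) holds by Lemma 6, and Theorem 3 applies.

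*Necessity.* Let $f:C(X)\to C(X)$ be transitive, and suppose (A) fails. Then some component $\mathcal L$ of $C(X)$ has interior points. Transitivity gives $f^k(\mathcal L)\subset\mathcal L$ for some $k\ge1$. The set $\mathcal L\cup\dots\cup f^{k-1}(\mathcal L)$ is closed, forward invariant, and has interior points, so it is all of $C(X)$. Thus there are finitely many components.

Being transitive, $f$ is onto and permutes the components cyclically, mapping each onto the next. So each component is an image of every other. None is a point, since $C(X)$ is infinite. Either all or none are locally connected, since images of Peano continua are Peano continua. Hence (B) holds. If $f$ is mixing, the cycle has length one and $X$ is connected.

It remains to consider an exact $f$ when $X$ is a continuum that is not locally connected. By Lemma 6, some open set $O\subset C(X)$ has uncountably many components. Let $\mathcal U\subset C(X)$ be nonempty and open, and choose $k$ with $f^k(\mathcal U)=C(X)$. The open set $\mathcal U\cap f^{-k}(O)$ maps onto $O$, so it also has uncountably many components. By separability, $\mathcal U$ is not locally connected. By the first part of the proof, $X$ has no nonempty locally connected open subset. $\square$

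## VI. CONCLUSIONS

The hierarchy of [4] began from a Peano continuum or a Cantor set, and its passage to conventional chaos was conditional. We have shown that it may begin from any nondegenerate continuum. At every level, one continuous law is both a primitive chaos and a mixing Devaney chaos on the whole space. Theorem 1 identifies all other compact metric starting points, and decides when the law can be exact.

The first bird's-eye view can create chaos where the original space has none, as Cook's continuum shows. Later views do not change the answer: if the first admits no transitive, mixing or exact map, then no higher view admits a map of that kind.

We leave open whether every nondegenerate uniformly pathwise connected continuum admits a mixing map. A positive answer would extend our mixing result to the hyperspace of subcontinua of every nondegenerate continuum.
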